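\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\begin{document}
\title{Almost Geodesic Completeness from\\ Brouwer's Fixed Point Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In a Hadamard manifold, a geodesic from $p$ to $q$ can always be continued
past $q$ forever. In a CAT(0) space it may come to a stop, even when the space
has many isometries, as the flat strip $\R\times[0,1]$ shows. M. Mihalik
proposed asking only that some ray from $p$ pass near $q$ (see \cite{O}):

\medskip
{\it A geodesic space $X$ is called almost geodesically complete if, for some
$C\geq 0$ and all $p,q\in X$, some geodesic ray issuing from $p$ comes within
distance $C$ of $q$.}
\medskip

The strip has this property and the half-line does not. Cayley graphs of
infinite hyperbolic groups have it because ideal triangles are thin, and
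Mihalik conjectured the analogue for cocompact CAT(0) spaces. Our purpose is
to give a short proof of the theorem that settled this conjecture.

\head{Theorem A.} {\it Let $X$ be a noncompact proper CAT(0) space. If some
group acts on $X$ cocompactly by isometries, then $X$ is almost geodesically
complete.}
\medskip

Ontaneda proved this under either of two further hypotheses: that
$H^*_c(X)\neq 0$ \cite[Theorem A]{O}, or that the action has discrete orbits
\cite[Theorem B]{O}. The statement above contains both results, and is due to
Geoghegan and Ontaneda \cite{GO}. In both papers most of the work goes into
showing that $H^*_c(X)\neq0$. One replaces $X$ by a nerve, thickens the nerve
to a PL manifold with a controlled metric, and studies the boundary of this
manifold by Poincar\'e duality. The later treatments of Guilbault and Moran
\cite[Section 6]{GM}, for $\mathcal{Z}$-compactifications, and of Danielski
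\cite[Section 8]{D}, for bicombings, are also cohomological.

The proof given here uses no cohomology, no simplicial complex and no boundary
at infinity. Apart from the continuity of geodesics and the Arzel\`a--Ascoli
theorem, it quotes only Brouwer's fixed point theorem for a cube.

Say that a subset $B$ of a metric space $X$ can be {\it cleared at cost}
$s\in[0,\infty)$ if there is a homotopy $h_t:X\to X$, $t\in[0,1]$, such that
\[
h_0=\mathrm{id}_X,\qquad h_1(X)\cap B=\emptyset,\qquad
d(h_t(x),x)\leq s\ \text{ for all $x$ and $t$}.
\]
Say that $B$ can be {\it cleared} if this holds for some $s$. The theorem
splits into two statements.

\head{Proposition A.} {\it Let $p$ be a point of a noncompact proper CAT(0)
space. A ball that meets no geodesic ray from $p$ can be cleared.}

\head{Proposition B.} {\it Let $X$ be a nonempty proper metric space with a
cocompact isometric action of a group $\Gamma$. Then there is a $C\geq 0$ such
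that no ball of radius $C$ can be cleared.}

\head{Proof of Theorem A from Propositions A and B.} Take $C$ from
Proposition B, and let $p,q\in X$. The ball of radius $C$ about $q$ cannot be
cleared, so by Proposition A it meets a ray from $p$.\hfill$\Box$
\medskip

Proposition A is Ontaneda's observation \cite[Section 3, Claims 1 and 2]{O},
and we include its proof. What is new is the direct proof of Proposition B,
which takes the place of the whole cohomological argument. Its ingredients are
familiar. A separated net of bounded multiplicity is also the starting point of
\cite{GO}, and constants chosen by a finite induction, uniformly over the
space, occur in both \cite{O} and \cite{GO}. Colouring a cover is a standard
device of dimension theory. Passing to finite dimensions by cut-off functions,
in order to apply Brouwer's theorem, is the usual way to prove Schauder's fixed
point theorem.

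Since Proposition B does not involve curvature, the same proof gives more.
(Bicombings are defined in Section 4.)

\head{Theorem B.} {\it Let $X$ be a noncompact proper metric space with a
cocompact isometric group action, and let $\sigma$ be a consistent bicombing on
$X$, not necessarily equivariant. Then there is a $C$ such that, for all
$p,q\in X$, some $\sigma$-ray from $p$ comes within distance $C$ of $q$.}

\head{Corollary.} {\it If moreover $\sigma$ is convex, then the boundary
$\partial_\sigma X$ has at least two points.}
\medskip

Danielski \cite{D} proves almost geodesic completeness for such bicombings when
$\sigma$ is convex, $X$ is finite dimensional and $\partial_\sigma X$ has at
least two points. He leaves open whether a one-point boundary can occur, and
the corollary shows that it cannot. We do not reprove the results of \cite{O}
and \cite{GO} on cohomology, or on the shape and dimension of boundaries.

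Section 1 fixes notation and records the standard facts we use. Propositions A
and B are proved in Sections 2 and 3, which completes the proof of Theorem A.
Section 4 deals with bicombings.

\section*{1. Definitions.}

All balls are closed, and $B_x(r)$ is the ball with centre $x$ and radius $r$.
A metric space is {\it proper} when its balls are compact. {\it Geodesic
segments, rays} and {\it lines} are isometric embeddings of a compact interval,
of $[0,\infty)$ and of $\R$, respectively.

In a CAT(0) space, two points $x,y$ are joined by a unique segment $[x,y]$. The
point $\sigma(x,y,t)$ of this segment at distance $t\,d(x,y)$ from $x$ depends
continuously on $(x,y,t)\in X\times X\times[0,1]$ \cite[II.1.4]{BH}. We need
nothing else about CAT(0) spaces.

An isometric action of $\Gamma$ on $X$ is {\it cocompact} if the translates of
some compact set cover $X$. If $D$ is the diameter of such a set, then every
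orbit comes within $D$ of every point. Hence, for all $x\in X$ and $r\geq 0$,
\begin{equation}\label{cc}
\text{every ball of radius $r$ lies in a $\Gamma$-translate of $B_x(r+D)$.}
\end{equation}

{\it Brouwer's theorem} says that every continuous map $[0,1]^m\to[0,1]^m$ has
a fixed point. See \cite{KKM} for a combinatorial proof.

\head{Lemma 1.1.} {\it In a proper metric space, let $\alpha_n$ be geodesic
segments from $p$ whose lengths tend to infinity, each meeting a given ball
$B$. Then a subsequence converges to a geodesic ray from $p$ that meets $B$.}

\head{Proof.} By the Arzel\`a--Ascoli theorem, a subsequence converges,
uniformly on bounded intervals, to a ray $\alpha$ from $p$. Choose $u_n$ with
$\alpha_n(u_n)\in B$. The numbers $u_n=d(p,\alpha_n(u_n))$ are bounded, so we
may assume that $u_n\to u$. Then $\alpha(u)\in B$.\hfill$\Box$

\section*{2. Proof of Proposition A.}

\head{Proposition A.} {\it Let $p$ be a point of a noncompact proper CAT(0)
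space $X$. A ball $B$ that meets no geodesic ray from $p$ can be cleared.}

\head{Proof.} Since $X$ is unbounded, Lemma 1.1, applied to the ball $\{p\}$,
gives at least one ray from $p$. Therefore $p\notin B$.

For $u\geq0$, let $\rho_u:X\to X$ move each point a distance $u$ towards $p$,
stopping if $p$ is reached. That is, $\rho_u(p)=p$ and
\[
\rho_u(x)=\sigma\bigl(p,\,x,\,\max\{0,\,1-u/d(p,x)\}\bigr)\qquad(x\neq p).
\]
This is continuous in $(x,u)$; at $x=p$ use $d(p,\rho_u(x))\leq d(p,x)$.

Suppose that for every positive integer $n$ there is an $x_n$ with
$\rho_n(x_n)\in B$. Then $\rho_n(x_n)\neq p$, so the segment $[p,x_n]$ has
length greater than $n$, and it meets $B$. By Lemma 1.1 some ray from $p$ meets
$B$, contrary to hypothesis. Hence $\rho_n(X)\cap B=\emptyset$ for some $n$,
and $h_t=\rho_{nt}$ clears $B$ at cost $n$.\hfill$\Box$

\section*{3. Proof of Proposition B.}

\head{Proposition B.} {\it Let $X$ be a nonempty proper metric space with a
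cocompact isometric action of a group $\Gamma$. Then there is a $C\geq0$ such
that no ball of radius $C$ can be cleared.}

\head{Proof.} Suppose instead that for every radius some ball of that radius
can be cleared. The plan is as follows. Given $x\in X$, we move a base point
$o$ by clearing balls around the points of a net that lie near $x$. We clear
the largest ball first, and make it so large that the later moves cannot undo
its effect. The resulting point depends continuously on $x$, stays a bounded
distance from $o$, and is never equal to $x$. Brouwer's theorem will show this
to be impossible.

Fix $o\in X$, and let $D$ be as in (\ref{cc}).

\head{Claim 1.} {\it For each $r\geq0$ there is an $s(r)$ such that every ball
of radius $r$ can be cleared at cost $s(r)$.}
\medskip

Let $h_t$ clear some ball $B$ of radius $r+D$. Then $\gamma h_t\gamma^{-1}$
clears $\gamma B$ at the same cost, for each $\gamma\in\Gamma$. By (\ref{cc}),
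every ball of radius $r$ lies in some $\gamma B$.

\head{Claim 2.} {\it There are a set $Q\subset X$ and a colouring of $Q$ by
finitely many colours $1,\dots,N$ such that
\begin{itemize}
\item[(a)] every ball contains only finitely many points of $Q$;
\item[(b)] every ball of radius $1$ contains a point of $Q$;
\item[(c)] no ball of radius $2$ contains two points of $Q$ of the same colour.
\end{itemize}}

Let $Q$ be a maximal set of points at mutual distances at least $1$. Properness
gives (a) and maximality gives (b). Cover the compact ball $B_o(4+D)$ by
finitely many sets of diameter less than $1$, say $N$ of them. By (\ref{cc}),
every ball of radius $4$ contains at most $N$ points of $Q$. The set $Q$ is
countable by (a). Colour its points one at a time, giving each a colour not yet
used on the at most $N-1$ other points of $Q$ within distance $4$ of it. Then
(c) holds, and the claim is proved.
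\medskip

Now define
\[
L_0=0,\qquad L_i=L_{i-1}+s(L_{i-1}+1)\qquad(i=1,\dots,N).
\]
List the points of $Q\cap B_o(L_N+1)$ as $q_1,\dots,q_m$, in {\it
non-increasing} order of colour. If $q_j$ has colour $i$, use Claim 1 to choose
a homotopy $h^j_t$ such that
\begin{equation}\label{choice}
h^j_t\ \text{ clears }\ B_{q_j}(L_{i-1}+1)\ \text{ at cost }\ L_i-L_{i-1}.
\end{equation}
Let $\lambda_j:X\to[0,1]$ be a continuous function equal to $1$ on $B_{q_j}(1)$
and to $0$ outside $B_{q_j}(2)$. We have continuous maps
\[
\lambda=(\lambda_1,\dots,\lambda_m):X\to[0,1]^m
\]
and
\[
F:[0,1]^m\to X,\qquad
F(t_1,\dots,t_m)=h^m_{t_m}\circ\cdots\circ h^1_{t_1}(o).
\]
By Brouwer's theorem, $\lambda\circ F$ has a fixed point $(t_1,\dots,t_m)$. Put
$x_0=o$, $x_j=h^j_{t_j}(x_{j-1})$ and $x=x_m$. The fixed point equation says
that
\[
t_j=\lambda_j(x)\qquad(j=1,\dots,m).
\]

Give the step from $x_{j-1}$ to $x_j$ the colour of $q_j$, and call it {\it
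active} if $t_j>0$. An inactive step has $x_j=x_{j-1}$. An active step has
$q_j\in B_x(2)$, so by (c) there is at most one active step of each colour. By
(\ref{choice}), a step of colour $i$ has length at most $L_i-L_{i-1}$. Summing
over the colours, we get
\[
d(o,x)\leq L_N .
\]
By (b), some point of $Q$ lies within distance $1$ of $x$. This point belongs
to $B_o(L_N+1)$, so it is on our list. Call it $q_j$, and let $i$ be its
colour. Then $t_j=\lambda_j(x)=1$, so $x_j\in h^j_1(X)$, and (\ref{choice})
gives
\[
d(x_j,q_j)>L_{i-1}+1 .
\]
On the other hand, step $j$ is the active step of colour $i$, so the active
steps after it have distinct colours less than $i$. Hence
$d(x_j,x)\leq L_{i-1}$, and
\[
d(x_j,q_j)\leq d(x_j,x)+d(x,q_j)\leq L_{i-1}+1 .
\]
This contradiction proves Proposition B, and with it Theorem A.\hfill$\Box$

\section*{4. Proof of Theorem B and the Corollary.}

As in \cite{D}, a {\it bicombing} on $X$ is a continuous map
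$\sigma:X\times X\times[0,1]\to X$ such that each $\sigma(x,y,\cdot)$ is a
constant speed geodesic from $x$ to $y$. These geodesics, parametrized by arc
length, are the {\it $\sigma$-segments}. The bicombing is {\it consistent} if
subsegments of $\sigma$-segments are $\sigma$-segments. It is {\it convex} if
all the functions $t\mapsto d(\sigma(x,y,t),\sigma(x',y',t))$ are convex. A
{\it $\sigma$-ray} is a geodesic ray all of whose subsegments are
$\sigma$-segments. The boundary $\partial_\sigma X$ is the set of
$\sigma$-rays, with $\alpha$ and $\beta$ identified when
$d(\alpha(u),\beta(u))$ is bounded.

\head{Proof of Theorem B.} Suppose that the segments $\alpha_n$ in Lemma 1.1
are $\sigma$-segments. For $0\leq a<b$, $t\in[0,1]$ and large $n$, consistency
gives
\[
\alpha_n((1-t)a+tb)=\sigma(\alpha_n(a),\alpha_n(b),t).
\]
This identity passes to the limit, so the limiting ray is a $\sigma$-ray.
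Reading $[p,x]$ as the $\sigma$-segment from $p$ to $x$, the proof in Section 2
now shows that a ball meeting no $\sigma$-ray from $p$ can be cleared. Apply
Proposition B.\hfill$\Box$

\head{Proof of the Corollary.} The space $X$ contains a geodesic line $\ell$:
translate the midpoints of longer and longer segments into a fixed compact set,
and apply the Arzel\`a--Ascoli theorem. Put $p=\ell(0)$, and take $C$ from
Theorem B. Suppose there is only one $\sigma$-ray $\alpha$ from $p$. Each of
$\ell(n)$ and $\ell(-n)$ is within $C$ of a point $\alpha(u)$, where
necessarily $|u-n|\leq C$. So both are within $2C$ of $\alpha(n)$, and
$2n\leq4C$ for all $n$, which is absurd.

Thus there are distinct $\sigma$-rays $\alpha,\beta$ from $p$. The function
$d(\alpha(u),\beta(u))$ is convex, vanishes at $0$ and is not identically zero.
It is therefore unbounded.\hfill$\Box$

\end{document}
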